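\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathfrak H}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathscr F}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spatial averages of the 2D stochastic wave equation]{A short proof of the central limit theorems for the 2D stochastic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bola\~nos Guerrero, Nualart and Zheng proved a functional central limit theorem, and a rate of convergence in total variation, for spatial averages of the two-dimensional stochastic wave equation with Riesz noise. We give a short proof of both results under the same hypotheses. Their pointwise bound on the Malliavin derivative is replaced by a local $L^2$ bound on derivatives along predictable directions, which follows from Gronwall's lemma on a shrinking ball.
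\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta\in(0,2)$ and a function $\sigma:\R\to\R$ with Lipschitz constant $L$ and $\sigma(1)\ne0$. This note concerns the equation
\[
\partial_t^2u=\Delta u+\sigma(u)\dot W\quad\text{on }\R_+\times\R^2,
\qquad u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0,
\]
where $\dot W$ is a centered Gaussian noise with covariance $\delta_0(t-s)|x-y|^{-\beta}$. Its mild solution is the unique predictable random field, bounded in $L^2(\Omega)$ on bounded time intervals, that satisfies
\begin{equation}\label{mild}
u(t,x)=1+\int_0^t\int_{\R^2}G_{t-s}(x-y)\sigma(u(s,y))\,W(ds,dy),
\qquad G_r(x)=\frac{\1_{\{|x|<r\}}}{2\pi\sqrt{r^2-|x|^2}};
\end{equation}
see \cite{Dalang}. The field is stationary in $x$, and we are interested in the fluctuations of its integral over a large ball.

\medskip
\noindent\textbf{Notation.} (1) We write $B_R=\{x\in\R^2:|x|\le R\}$ and
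\[
F_R(t)=\int_{B_R}(u(t,x)-1)\,dx,\qquad \xi(s)=\E[\sigma(u(s,0))].
\]

(2) With $J_1$ the Bessel function of the first kind of order one, put
\[
c_\beta=\frac{\Gamma(1-\beta/2)}{\pi4^{\beta/2}\Gamma(\beta/2)},\qquad
\kappa_\beta=\int_{\R^2}|\zeta|^{\beta-4}J_1(|\zeta|)^2\,d\zeta .
\]

(3) The symbol $\|\cdot\|_p$ is the $L^p(\Omega)$-norm of a random variable with values in $\R$ or in a Hilbert space. The symbol $\|\cdot\|_{L^p}$ refers to Lebesgue measure on $\R^2$.

(4) Times lie in an arbitrary fixed interval $[0,T]$, and $R\ge1$ unless we say otherwise. Constants implied by $\lesssim$ depend only on $\beta$, $\sigma$ and $T$. We set $G_r=0$ for $r\le0$.

\medskip
We prove the main result of Bola\~nos Guerrero, Nualart and Zheng \cite[Theorem 1.1]{BNZ}.

\begin{theorem}\label{MAIN}
As $R\to\infty$, the processes $\{R^{\beta/2-2}F_R(t):t\in\R_+\}$ converge in law in $C(\R_+;\R)$, with the topology of locally uniform convergence, to a centered Gaussian process $\mathcal G$ with
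\[
\E[\mathcal G_{t_1}\mathcal G_{t_2}]=4\pi^2c_\beta\kappa_\beta\int_0^{t_1\wedge t_2}(t_1-s)(t_2-s)\xi(s)^2\,ds .
\]
Moreover, for each $t>0$ there is a constant $C$ such that, for every $R>0$, we have $\sigma_R:=\sqrt{\Var F_R(t)}>0$ and
\begin{equation}\label{QCLT}
d_{\rm TV}\big(F_R(t)/\sigma_R,Z\big)\le CR^{-\beta/2},\qquad Z\sim\mathcal N(0,1).
\end{equation}
\end{theorem}

The proof in \cite{BNZ} rests on the pointwise bound $\|D_{s,y}u(t,x)\|_p\le C\,G_{t-s}(x-y)$ for the Malliavin derivative. That bound is delicate because $G$ blows up on the light cone. We neither use it nor reprove it.

Our observation is that $Du$ only ever needs to be paired with predictable processes. Let $\HH$ be the Hilbert space of the noise (see Section \ref{sec2}), let $\A$ be the space of predictable $U\in L^4(\Omega;\HH)$, and write
\[
D_UX=\langle DX,U\rangle_\HH .
\]
The following estimate takes the place of the pointwise bound.

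\begin{theorem}\label{KEY}
For all $U\in\A$, $t\in[0,T]$ and $R\ge1$,
\[
\int_{B_R}\|D_Uu(t,x)\|_2^2\,dx\lesssim R^{2-\beta}\|U\|_4^2 .
\]
\end{theorem}

Because $U$ is predictable, $D_Uu$ solves a linear stochastic wave equation with a source term. Theorem \ref{KEY} is the local $L^2$ estimate for that equation. The singularity of $G$ enters its proof only through the fact that $G_r\in L^q$ for $q<2$.

\begin{remark}[Earlier work]
Huang, Nualart and Viitasaari \cite{HNV} brought the Malliavin--Stein method of Nourdin and Peccati \cite{NP} to spatial averages of the stochastic heat equation. Riesz noise was treated in \cite{HNVZ}. For the wave equation, \cite{DNZ} covers dimension one, \cite{BNZ} covers the present setting, and \cite{NZwave} covers integrable covariances. All of these use pointwise bounds on $Du$.

Balan and Stephenson \cite{BS} recently added a drift, for $C^2$ coefficients. They prove the pointwise bound again and also estimate $D^2u$. In dimension three, Ebina \cite{Ebina} works with regularized Picard iterates instead, and obtains central limit theorems without a rate. Li and Milesis \cite{LM} avoid Malliavin calculus for the one-dimensional wave equation with white noise. They use finite-range dependence, which Riesz noise does not have.
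\end{remark}

\begin{remark}[Borrowed ideas]
From \cite{HNV,BNZ} we keep the Stein bound for $F_R(t)=\delta(V)$, the splitting of $D_VF_R(t)$ into two terms, and the use of the Hardy--Littlewood--Sobolev inequality. Differentiation along adapted directions goes back to Bismut \cite{Bismut}, and Privault \cite{Privault} used it in Stein bounds for It\^o integrals. Controlling a Stein bound by an operator norm is the idea of Chatterjee's second order Poincar\'e inequality \cite{Chatterjee}.

Gronwall estimates for the response to an adapted shift of the noise are familiar from transportation inequalities; see \cite{DGW} and, for waves, \cite{LW}. Shrinking balls come from the classical energy method. That the first chaos dominates under Riesz noise is known for the linear heat equation \cite{NZavg}. The Fourier bound behind \eqref{lip} also appears in \cite{Ebina}. What we add is Theorem \ref{KEY}, and the fact that it suffices for all of Theorem \ref{MAIN}.
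\end{remark}

The deduction of Theorem \ref{MAIN} has three steps.

\smallskip
\noindent(\textbf{S1}) After normalization, $F_R(t)$ is close in $L^2(\Omega)$ to a Wiener integral with exactly the covariance of $\mathcal G$. This gives the limiting covariance and the finite-dimensional distributions at once, with no multivariate Stein bound.

\smallskip
\noindent(\textbf{S2}) Theorem \ref{KEY} gives $\|D_UV\|_2\lesssim R^{2-\beta}\|U\|_4$ for the integrand $V$ of $F_R(t)$. Two choices of $U$ control the two terms in the Stein bound and prove \eqref{QCLT}.

\smallskip
\noindent(\textbf{S3}) The normalized process is Lipschitz in time in $L^2(\Omega)$, and is therefore tight.

\smallskip
Section \ref{sec2} gathers the tools. Section \ref{sec3} carries out (S1)--(S3). Section \ref{sec4} proves Theorem \ref{KEY}, using only Section \ref{sec2}.

\section{Preliminaries}\label{sec2}

\subsection{The Riesz kernel and the fundamental solution}

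Let $\HH_0$ be the completion of $C_c^\infty(\R^2)$ for the inner product
\[
\langle f,g\rangle_{\HH_0}=\int_{\R^4}f(y)g(z)|y-z|^{-\beta}\,dy\,dz
=c_\beta\int_{\R^2}\hat f(\zeta)\overline{\hat g(\zeta)}\,|\zeta|^{\beta-2}\,d\zeta,
\]
and let $\HH=L^2(\R_+;\HH_0)$. The space $\HH_0$ contains every function $f$ for which the first integral converges absolutely when $g=f$. Since $\widehat{\1_{B_1}}(\zeta)=2\pi J_1(|\zeta|)/|\zeta|$, scaling gives
\begin{equation}\label{ball}
\|\1_{B_R}\|_{\HH_0}^2=4\pi^2c_\beta\kappa_\beta R^{4-\beta}.
\end{equation}

The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} states that $\|f\|_{\HH_0}\lesssim\|f\|_{L^q}$ for $q=4/(4-\beta)\in(1,2)$. Put
\[
m=\frac4{2-\beta}\in(2,\infty),\qquad\text{so that}\quad \frac1q=\frac12+\frac1m,\quad \frac2m=1-\frac\beta2 .
\]
H\"older's inequality then yields
\begin{equation}\label{HLS}
\|ga\|_{\HH_0}\lesssim\|g\|_{L^2}\|a\|_{L^m}.
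\end{equation}

For $r>0$, the kernel $G_r$ is nonnegative, vanishes outside $B_r$ and has integral $r$. Its Fourier transform is $\sin(r|\zeta|)/|\zeta|$. Since $q<2$, we have $\|G_r\|_{L^q}=r^{2/q-1}\|G_1\|_{L^q}<\infty$, and so $\|G_r\|_{\HH_0}\lesssim1$ for $r\le T$.

\begin{lemma}\label{local}
For $0<r\le T$, $\rho>0$ and $g\in L^2(B_{\rho+r})$,
\[
\int_{B_\rho}\|G_r(x-\cdot)g\|_{\HH_0}^2\,dx\lesssim\int_{B_{\rho+r}}g(y)^2\,dy .
\]
\end{lemma}

\begin{proof}
Let $\mu(y)=G_r(y)\int G_r(z)|y-z|^{-\beta}dz$. This function vanishes outside $B_r$ and has integral $\|G_r\|_{\HH_0}^2\lesssim1$. From $2|g(y)g(z)|\le g(y)^2+g(z)^2$ we get
\[
\|G_r(x-\cdot)g\|_{\HH_0}^2\le\int\mu(x-y)g(y)^2\,dy .
\]
Now integrate over $x\in B_\rho$.
\end{proof}

Define $\varphi_{t,R}(s,\cdot)=G_{t-s}*\1_{B_R}$. The support and mass of $G$ show that
\begin{equation}\label{phi}
0\le\varphi_{t,R}(s,\cdot)\le T\1_{B_{R+T}},\qquad
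\varphi_{t,R}(s,y)=(t-s)_+\1_{B_R}(y)\ \text{ if }\big||y|-R\big|>T.
\end{equation}
The map $r\mapsto\hat G_r(\zeta)$ is $1$-Lipschitz on $\R$, so Plancherel's theorem gives
\begin{equation}\label{lip}
\|\varphi_{t,R}(s,\cdot)-\varphi_{t',R}(s,\cdot)\|_{L^2}\le\sqrt\pi\,R\,|t-t'| .
\end{equation}

\subsection{Stochastic analysis}

We regard $W$ as an isonormal process on $\HH$ that generates the underlying $\sigma$-field. Equivalently, $W$ is a cylindrical Brownian motion on $\HH_0$. Let $(\F_t)$ be its completed filtration. For predictable $U\in L^2(\Omega;\HH)$, let $\delta(U)$ be the It\^o integral, which agrees with the Dalang--Walsh integral in \eqref{mild}. Random fields are taken in jointly measurable versions.

We use four textbook facts; see \cite[Chapter 1]{Nualart} for (b)--(d) and for the spaces $\DD^{1,p}$ and $\DD^{1,p}(\HH)$.

\begin{enumerate}
\item[(a)] \emph{It\^o calculus.} We have $\|\delta(U)\|_2=\|U\|_2$. The norms $\|\delta(U)\|_4$ and $\|U\|_4$ are comparable, also for Hilbert-valued integrals (Burkholder--Davis--Gundy and Doob). Every $Y\in L^2(\Omega)$ equals $\E Y+\delta(U)$ for some predictable $U\in L^2(\Omega;\HH)$.
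\item[(b)] \emph{Duality.} $\E[X\delta(U)]=\E[D_UX]$ for $X\in\DD^{1,2}$ and predictable $U\in L^2(\Omega;\HH)$.
\item[(c)] \emph{Chain rule.} If $X\in\DD^{1,p}$ with $p\ge2$ and $f$ is Lipschitz, then $f(X)\in\DD^{1,p}$ and $Df(X)=\Sigma\,DX$ with $|\Sigma|\le{\rm Lip}(f)$. If $f$ is also $C^1$, then $\Sigma=f'(X)$.
\item[(d)] \emph{Commutation.} Let $\Phi\in\DD^{1,2}(\HH)$ be predictable. Then $\delta(\Phi)\in\DD^{1,2}$ and, for deterministic $h\in\HH$,
\[
D_h\delta(\Phi)=\langle\Phi,h\rangle_\HH+\delta(D_h\Phi).
\]
The process $D_h\Phi$ is predictable, and it vanishes on a time interval $[0,a]$ if $h$ does.
\end{enumerate}

The next two lemmas are standard consequences.

\begin{lemma}\label{cov}
For each $Y\in L^4(\Omega)$ there is $U\in\A$ with $\|U\|_4\lesssim\|Y\|_4$ such that $\Cov(X,Y)=\E[D_UX]$ for all $X\in\DD^{1,2}$.
\end{lemma}

\begin{proof}
Write $Y=\E Y+\delta(U)$, and apply (a) and (b).
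\end{proof}

\begin{lemma}\label{comm}
Let $\Phi\in\DD^{1,4}(\HH)$ be predictable and let $U\in\A$. Then $D_U\Phi$ is a predictable element of $L^2(\Omega;\HH)$, and
\[
D_U\delta(\Phi)=\langle\Phi,U\rangle_\HH+\delta(D_U\Phi).
\]
\end{lemma}

\begin{proof}
First let $U=Yh$, where $Y$ is bounded and $\F_a$-measurable and $h\in\HH$ vanishes on $[0,a]$. Then $D_h\Phi$ vanishes on $[0,a]$. Hence $YD_h\Phi$ is predictable and $Y\delta(D_h\Phi)=\delta(YD_h\Phi)$. Multiplying (d) by $Y$ proves the claim for this $U$.

Finite sums of such processes include the elementary predictable processes, so they are dense in $\A$. Since $\|D_U\Phi\|_2\le\|D\Phi\|_4\|U\|_4$, predictability passes to the limit, and all three terms of the identity are continuous maps from $\A$ to $L^1(\Omega)$.
\end{proof}

We turn to the solution. By \cite[Theorem 13 and its proof]{Dalang}, for every $p<\infty$ the Picard iterates $u_n$ of \eqref{mild}, with $u_0=1$, are bounded in $L^p(\Omega)$ uniformly in $n$ and in $(t,x)\in[0,T]\times\R^2$. They converge to $u$ in $L^p(\Omega)$. In particular $\|\sigma(u(t,x))\|_p$ is bounded on $[0,T]\times\R^2$.

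It is also classical that
\begin{equation}\label{reg}
u(t,x)\in\DD^{1,4}\qquad\text{and}\qquad\sup_{t\le T,\,x\in\R^2}\|Du(t,x)\|_4<\infty .
\end{equation}
We recall the argument, since $\sigma$ is only Lipschitz. For a deterministic function $g\ge0$ in $\HH$ and a real or Hilbert-valued random field $X$, the Minkowski and Cauchy--Schwarz inequalities give
\begin{equation}\label{mink}
\|gX\|_4^2\le\int_0^\infty\|g(s,\cdot)\|_{\HH_0}^2\sup_y\|X(s,y)\|_4^2\,ds .
\end{equation}
So if $X$ is bounded in $\DD^{1,4}$ on the support of $g$, then $gX\in\DD^{1,4}(\HH)$ and $D(gX)=g\,DX$. Let $d_n(t)=\sup_{s\le t,\,x}\|Du_n(s,x)\|_4^2$. By induction, (a), (c), (d) and \eqref{mink} give
\[
d_0=0,\qquad d_{n+1}(t)\le C+C\int_0^td_n(s)\,ds ,
\]
whence $d_n(T)\le Ce^{CT}$. An $L^4$-limit of a bounded sequence in $\DD^{1,4}$ lies in $\DD^{1,4}$ and obeys the same bound \cite[Lemma 1.5.3]{Nualart}. This proves \eqref{reg}.

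Consequently Lemma \ref{comm} applies to $\Phi=g\,\sigma(u)$ for $g=G_{t-\bullet}(x-\ast)$ and for $g=\varphi_{t,R}$. In both cases $D_U\Phi=g\,D_U\sigma(u)$, and $|D_U\sigma(u)|\le L|D_Uu|$.

\begin{lemma}\label{theta}
There is a random variable $\Theta_R$ with $\|\Theta_R\|_4\lesssim R^{1-\beta/2}$ such that, almost surely, every measurable $g$ vanishing outside $[0,T]\times B_{R+T}$ satisfies
\[
\|g\,\sigma(u)\|_\HH\le\Theta_R\sup_s\|g(s,\cdot)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $A(s)=\|\sigma(u(s,\cdot))\|_{L^m(B_{R+T})}$. By \eqref{HLS} we may take $\Theta_R^2=C\int_0^TA(s)^2ds$. Minkowski's inequality gives $\|\Theta_R\|_4^2\le C\int_0^T\|A(s)\|_4^2\,ds$ and, since $2m\ge4$,
\[
\|A(s)\|_4\le\|A(s)\|_{2m}\le\Big(\int_{B_{R+T}}\|\sigma(u(s,y))\|_{2m}^m\,dy\Big)^{1/m}\lesssim R^{2/m}=R^{1-\beta/2}.\qedhere
\]
\end{proof}

\section{Gaussian fluctuations of the spatial averages}\label{sec3}

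Integrating \eqref{mild} over $B_R$ and using the stochastic Fubini theorem, we obtain
\[
F_R(t)=\delta(V_{t,R}),\qquad V_{t,R}=\varphi_{t,R}\,\sigma(u).
\]
By Lemma \ref{theta} and \eqref{phi},
\begin{equation}\label{V}
\|V_{t,R}\|_4\lesssim R^{2-\beta/2}.
\end{equation}
We apply Theorem \ref{KEY} with radius $R+T$ and combine it with the chain rule: for $s\le T$ and $U\in\A$,
\begin{equation}\label{key2}
\int_{B_{R+T}}\|D_U\sigma(u(s,y))\|_2^2\,dy\lesssim R^{2-\beta}\|U\|_4^2 .
\end{equation}

\subsection{Limiting covariance and finite-dimensional distributions}\label{sec31}

Put
\[
h_{t,R}(s,y)=(t-s)_+\,\xi(s)\,\1_{B_R}(y).
\]
By \eqref{ball}, for every $R$ the centered Gaussian process $\{R^{\beta/2-2}W(h_{t,R}):t\in\R_+\}$ has exactly the covariance of $\mathcal G$. The following proposition therefore proves that the covariances and the finite-dimensional distributions of $R^{\beta/2-2}F_R$ converge to those of $\mathcal G$.

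\begin{proposition}\label{approx}
For each $t\ge0$, $R^{\beta/2-2}\|F_R(t)-W(h_{t,R})\|_2\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
By the isometry, the norm in question is $\|V_{t,R}-h_{t,R}\|_2$. Write $V_{t,R}-h_{t,R}=I_1+I_2$, where
\[
I_1=\big[\varphi_{t,R}-(t-s)_+\1_{B_R}\big]\sigma(u),\qquad
I_2=(t-s)_+\1_{B_R}\big[\sigma(u)-\xi(s)\big].
\]
By \eqref{phi}, the bracket in $I_1$ is bounded by $T$ and is supported in an annulus of area $\lesssim R$. Lemma \ref{theta} gives $\|I_1\|_2^2\lesssim R^{3-\beta}$.

Next let $c_{s,y}(z)=\Cov\big(\sigma(u(s,z)),\sigma(u(s,y))\big)$. By stationarity,
\[
\|I_2\|_2^2=\int_0^t(t-s)^2\int_{B_R}\int_{B_R}|y-z|^{-\beta}c_{s,y}(z)\,dz\,dy\,ds .
\]
Fix $s\le t$ and $y\in B_R$. Lemma \ref{cov} with $Y=\sigma(u(s,y))$ provides a single $U\in\A$, with $\|U\|_4\lesssim1$, such that $c_{s,y}(z)=\E[D_U\sigma(u(s,z))]$ for all $z$. Since $|c_{s,y}|\lesssim1$ and $m>2$, estimate \eqref{key2} yields
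\[
\int_{B_R}|c_{s,y}(z)|^m\,dz\lesssim\int_{B_R}c_{s,y}(z)^2\,dz\lesssim R^{2-\beta}.
\]
The exponent conjugate to $m$ is $m'=4/(2+\beta)$, and $\beta m'<2$. By H\"older's inequality,
\[
\int_{B_R}|y-z|^{-\beta}|c_{s,y}(z)|\,dz\lesssim R^{2/m'-\beta}R^{(2-\beta)/m}=R^{2-\beta-\beta/m}.
\]
Thus $\|I_2\|_2^2\lesssim R^{4-\beta-\beta/m}$. Both terms are $o(R^{4-\beta})$.
\end{proof}

Now fix $t>0$. By \eqref{mink} we have $\|u(s,0)-1\|_2^2\lesssim s$, so $\xi(s)\to\sigma(1)\ne0$ as $s\downarrow0$. Jensen's inequality shows that, for every $R>0$,
\[
\sigma_R^2=\E\|V_{t,R}\|_\HH^2\ge\|\E V_{t,R}\|_\HH^2=\int_0^t\xi(s)^2\|\varphi_{t,R}(s,\cdot)\|_{\HH_0}^2\,ds>0 .
\]
For the same reason $\E[\mathcal G_t^2]>0$. Proposition \ref{approx} then gives $R_0\ge1$ such that
\begin{equation}\label{var}
\sigma_R^2\ge\tfrac12\E[\mathcal G_t^2]\,R^{4-\beta}\qquad\text{for }R\ge R_0 .
\end{equation}

\subsection{The total variation bound}

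Fix $t=T>0$, and write $F=F_R(t)$ and $V=V_{t,R}$.

For continuous $\psi:\R\to[0,1]$, Stein's equation $f'(x)-xf(x)=\psi(x)-\E\psi(Z)$ has a $C^1$ solution with $|f'|\le2$ \cite[Theorem 3.3.1]{NP}. By (b) and (c),
\[
\E\big[(F/\sigma_R)f(F/\sigma_R)\big]=\sigma_R^{-2}\,\E\big[f'(F/\sigma_R)D_VF\big].
\]
Taking the supremum over $\psi$ gives the usual bound
\begin{equation}\label{stein}
d_{\rm TV}(F/\sigma_R,Z)\le2\sigma_R^{-2}\,\E\big|D_VF-\sigma_R^2\big| .
\end{equation}

Let $U\in\A$. We have $D_UV=\varphi_{t,R}D_U\sigma(u)$, and $\|\varphi_{t,R}(s,\cdot)\|_{L^m}\lesssim R^{1-\beta/2}$ by \eqref{phi}. Hence \eqref{HLS} and \eqref{key2} give
\begin{equation}\label{DV}
\|D_UV\|_2^2\lesssim R^{2-\beta}\int_0^t\int_{B_{R+T}}\|D_U\sigma(u(s,y))\|_2^2\,dy\,ds\lesssim R^{4-2\beta}\|U\|_4^2 .
\end{equation}

Put $X=\|V\|_\HH^2$, so that $\E X=\sigma_R^2$. Lemma \ref{comm} with $\Phi=U=V$ reads
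\[
D_VF-\sigma_R^2=(X-\E X)+\delta(D_VV).
\]
For the second term, the isometry and \eqref{DV} with $U=V$ give
\[
\E|\delta(D_VV)|\le\|D_VV\|_2\lesssim R^{2-\beta}\|V\|_4 .
\]
For the first term, note that $X\in\DD^{1,2}$ because $V\in\DD^{1,4}(\HH)$. Lemma \ref{cov} with $Y=\operatorname{sign}(X-\E X)$ provides $U\in\A$ with $\|U\|_4\lesssim1$. By \eqref{DV} again,
\[
\E|X-\E X|=\Cov(X,Y)=\E[D_UX]=2\,\E\langle D_UV,V\rangle_\HH\lesssim R^{2-\beta}\|V\|_2 .
\]

In view of \eqref{V}, we conclude that $\E|D_VF-\sigma_R^2|\lesssim R^{4-3\beta/2}$. Together with \eqref{stein} and \eqref{var}, this proves \eqref{QCLT} for $R\ge R_0$. For $0<R<R_0$ it is enough that $d_{\rm TV}\le1$.

\subsection{Tightness}

For $t,t'\in[0,T]$, the isometry, Lemma \ref{theta} and \eqref{lip} give
\[
\|F_R(t)-F_R(t')\|_2=\|(\varphi_{t,R}-\varphi_{t',R})\sigma(u)\|_2\lesssim R^{2-\beta/2}|t-t'| .
\]
The increments of $R^{\beta/2-2}F_R$ thus have second moment $\lesssim|t-t'|^2$, uniformly in $R\ge1$, and $F_R(0)=0$. By the Kolmogorov--Chentsov criterion \cite[Theorem 3.23 and Corollary 16.9]{Kallenberg}, these processes have continuous versions whose laws are tight in $C([0,T];\R)$. Since $T$ is arbitrary, they are tight in $C(\R_+;\R)$. Together with Section \ref{sec31}, this completes the deduction of Theorem \ref{MAIN} from Theorem \ref{KEY}.\qed

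\section{The local estimate on the Malliavin derivative}\label{sec4}

\begin{proof}[Proof of Theorem \ref{KEY}]
Applying Lemma \ref{comm} to \eqref{mild}, we get $D_Uu=b+M$, where
\[
b(t,x)=\big\langle G_{t-\bullet}(x-\ast)\,\sigma(u),U\big\rangle_\HH,\qquad
M(t,x)=\delta\big(G_{t-\bullet}(x-\ast)\,D_U\sigma(u)\big).
\]
We work on the shrinking balls $K_t=B_{R+T-t}$, and set
\[
e(t)=\int_{K_t}\|D_Uu(t,x)\|_2^2\,dx,\qquad 0\le t\le T.
\]
The function $e$ is bounded, by \eqref{reg} and the inequality $\|D_Uu(t,x)\|_2\le\|Du(t,x)\|_4\|U\|_4$.

\smallskip
\noindent\textbf{Step 1: the source term.} By \eqref{mink}, the function $x\mapsto\|G_{t-\bullet}(x-\ast)\sigma(u)\|_\HH$ belongs to $L^2(K_t)$ almost surely. Hence so does $b(t,\cdot)$, and the use of Fubini's theorem below is justified.

Let $f$ be supported in $K_t$ with $\|f\|_{L^2}\le1$, and put $g(s,\cdot)=G_{t-s}*f$. Then $g$ vanishes outside $[0,T]\times B_{R+T}$, and $\|g(s,\cdot)\|_{L^2}\le T$ by Young's inequality. By Fubini's theorem and Lemma \ref{theta},
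\[
\int f(x)b(t,x)\,dx=\langle g\,\sigma(u),U\rangle_\HH\le T\,\Theta_R\|U\|_\HH .
\]
Taking the supremum over a countable dense set of such $f$, we obtain $\|b(t,\cdot)\|_{L^2(K_t)}\le T\Theta_R\|U\|_\HH$ almost surely. Therefore
\[
\int_{K_t}\|b(t,x)\|_2^2\,dx\le T^2\|\Theta_R\|_4^2\|U\|_4^2\lesssim R^{2-\beta}\|U\|_4^2 .
\]

\smallskip
\noindent\textbf{Step 2: the stochastic integral.} Enlarging the radius of $K_t$ by $t-s$ gives $K_s$. So the isometry, Lemma \ref{local} and the chain rule yield
\[
\int_{K_t}\|M(t,x)\|_2^2\,dx
=\int_0^t\E\int_{K_t}\big\|G_{t-s}(x-\cdot)D_U\sigma(u(s,\cdot))\big\|_{\HH_0}^2\,dx\,ds
\lesssim\int_0^te(s)\,ds .
\]

\smallskip
The two steps together give
\[
e(t)\lesssim R^{2-\beta}\|U\|_4^2+\int_0^te(s)\,ds .
\]
By Gronwall's lemma, $e(t)\lesssim R^{2-\beta}\|U\|_4^2$ on $[0,T]$. Since $B_R\subset K_t$, the theorem follows.
\end{proof}

\end{document}
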